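\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\a{\alpha}
\def\f{\varphi}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand\rtot{R_{{\rm tot}}}

\begin{document}

\title{Resistor Networks That Beat the Star:\\ A Short Deterministic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With $n$ vertices and $3n/2$ unit resistors, a star of triangles and a
random cubic graph both have average resistance close to $4/3$. Johnson
and Walters showed that one can get below $1.2908$, and gave a
corresponding bound for every average degree between $2$ and $10/3$.

We give a short proof of these bounds. The graphs are explicit, and the
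analysis is a single induction using the series and parallel laws. No
probability is involved, and nothing is assumed beyond the basic rules
for electrical networks.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a graph on the vertex set $[n]$, with multiple edges allowed,
and regard its edges as unit resistors. Write $R_{xy}$ for the effective
resistance between $x$ and $y$, and
\[
A(G)=\binom n2^{-1}\sum_{x<y}R_{xy}
\]
for its average. The problem is to make $A(G)$ small using a given
number of edges.

When there are $3n/2$ edges the two obvious candidates, a collection of
triangles with a common vertex and a random cubic graph, both give
$4/3+o(1)$. The main theorem of Johnson and
Walters~\cite[Theorems~1 and~12]{JW} shows that neither is optimal. We
prove it in the following form.

\begin{theorem}\label{t:main}
There is a constant $C$ such that, for every $\a\in[2,10/3]$ and every
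$n\ge2$, some simple graph $G$ with $n$ vertices and at most $\a n/2$
edges satisfies
\[
A(G)\le 2-0.70921(\a-2)+\frac Cn.
\]
In particular, $3n/2$ edges are enough to give $A(G)<1.2908$ once $n$
is sufficiently large.
\end{theorem}

\noindent
The extra decimal place is a matter of rounding: the contribution here
is the proof.

As in~\cite{JW}, we really bound $B(G)$, the average resistance to a
distinguished root vertex, and use $A(G)\le2B(G)$. Johnson and Walters
also proved that this loses nothing asymptotically.

\begin{theorem}[{\cite[Theorem~2]{JW}}]\label{t:root}
For any graph $G$ and positive integer $s$, one can attach a new root
to $G$ by $s$ edges so that the resulting graph $G'$ has
\[
B(G')\le\Bigl(1+\frac1s\Bigr)\frac{A(G)}2+\frac1s.
\]
\end{theorem}

\noindent
Theorem~\ref{t:main} does not depend on this, but we include a compact
version of their argument for completeness.

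\subsubsection*{Earlier Work}

The proof in~\cite{JW}, which is the only previous one we know, starts
from a graph of large girth with degrees $3$ and $4$, obtained from a
random regular bipartite graph. A few edges are added from this graph to
a root, and the remaining vertices become leaves at the root. We keep
this plan. We also keep the same local arrangement of the two degrees,
and therefore the same golden ratio constants.

The real work is to show that the resistance from a vertex to the root
is little more than its resistance to infinity in the corresponding
tree. Johnson and Walters choose the neighbours of the root at random.
They decompose the current in the tree into paths, discard the paths
that miss these neighbours, and rescale what is left. Markov's
inequality shows that this succeeds at most vertices, and a second round
of edges repairs the others~\cite[Lemma~9 and Theorem~10]{JW}. The
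result then follows from the existence, continuity and convexity of a
limiting extremal function~\cite[Lemmas~3 and~4]{JW}.

We instead wind the graph around a long cycle and join one layer to the
root. From any vertex the root can be reached by going round the cycle
in either direction, and at least one of the two directions leads away
from the source of the current. So \emph{every} branch of the tree gets
its own path to the root, and there is nothing to rescale or repair. These
paths are long, but the error they cause is at least halved at each
level of the tree. One finite graph then gives the whole theorem. (The
local estimate of~\cite{JW} applies to more general graphs than ours
does, but that generality is not needed for Theorem~\ref{t:main}.)

To get large girth we use a well-known doubling trick. It appears in
exactly this form in Even and Halabi~\cite[Proposition~10]{EH}, and is a
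version of the $\Z/2$-homology cover (see, for example,~\cite{AGS}). For
the statistical origins of the problem see Bailey and
Cameron~\cite{BC}.

\subsubsection*{Layout of the Paper}

Section~\ref{s:defns} fixes notation. The whole proof of
Theorem~\ref{t:main} is in Section~\ref{s:construction}.
Section~\ref{s:equivalence} deals with Theorem~\ref{t:root}, and
Section~\ref{s:open} mentions what remains open. The standard electrical
facts that we use are stated in the Appendix.

\section{Definitions and Notation}\label{s:defns}

For a graph $G$ on $n$ vertices, one of which is the root $\rho$, put
\[
\rtot(G)=\sum_{x\ne\rho}R_{x\rho}
\qquad\text{and}\qquad
B(G)=\frac{\rtot(G)}{n-1}.
\]
Summing $R_{xy}\le R_{x\rho}+R_{y\rho}$ over all pairs gives
$A(G)\le2\rtot(G)/n\le2B(G)$.

We write $d_x$ for the degree of $x$ and $\Gamma(x)$ for its
neighbourhood. The \emph{girth} is the length of a shortest cycle, where
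two parallel edges count as a cycle of length $2$. Finally,
$\f=(1+\sqrt5)/2$, so that $\f^2=\f+1$.

\section{The Construction}\label{s:construction}

\subsection{Rings}

Fix a positive integer $k$.

\begin{defn}
A \emph{ring} is a graph whose vertices are divided into \emph{layers}
$V_i$, $i\in\Z/3k\Z$, of a common size $t\ge1$, with edges only between
consecutive layers. The bipartite graph between $V_i$ and $V_{i+1}$ is
$2$-regular if $i$ or $i+1$ is divisible by $3$, and $1$-regular
otherwise.
\end{defn}

The ring with $t=1$ is a cycle of length $3k$ with two out of every
three edges doubled. In general a ring has $5kt$ edges. It has $kt$
vertices of degree $4$, whose edges all go to vertices of degree $3$. It
has $2kt$ vertices of degree $3$, each sending two edges to vertices of
degree $4$ and one to a vertex of degree~$3$.

\begin{lemma}\label{l:girth}
For each $k$ there are rings of arbitrarily large girth.
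\end{lemma}

\begin{proof}
Given a ring $H=(V,E)$, we find one with at least twice its girth.
Orient $E$ arbitrarily. The vertices of $H^*$ are the pairs $(v,X)$ with
$v\in V$ and $X\subseteq E$. For each edge $e$ from $u$ to $v$ and each
$X$, join $(u,X)$ to $(v,X\triangle\{e\})$. The edges at $(v,X)$
correspond bijectively to those at $v$, so $H^*$ is a ring with layers
$V_i\times2^E$.

A cycle in $H^*$ projects to a closed walk in $H$ in which consecutive
edges are distinct, so the edges of this walk include a cycle of $H$.
Since $X$ returns to its initial value, each of these edges is used at
least twice.
\end{proof}

\subsection{Resistance to the Root}

From now on $H$ is a ring of girth at least $8k+2$; in particular it is
simple. Let $F$ be the rooted graph obtained by joining a new vertex
$\rho$ to each vertex of $V_0$. Degrees and neighbourhoods below refer
to $H$.

For each ordered pair $(u,v)$ of adjacent vertices of $H$ define
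\[
r(u,v)=
\begin{cases}
\f&\text{if $(d_u,d_v)=(3,4)$,}\\
1+\f/2&\text{if $(d_u,d_v)=(3,3)$,}\\
3/\f&\text{if $(d_u,d_v)=(4,3)$.}
\end{cases}
\]
These are the branch resistances of the infinite tree in~\cite{JW}. All
we need is that they lie in $[1,2]$ and satisfy
\begin{equation}\label{e:rec}
r(u,v)=1+\Biggl(\sum_{w\in\Gamma(v)\setminus\{u\}}\frac1{r(v,w)}\Biggr)^{-1}.
\end{equation}
Indeed, in the first case the right side is $1+1/\f=\f$, in the second
it is $1+\f/2$, and in the third it is
\[
1+\Bigl(\frac1\f+\frac2{2+\f}\Bigr)^{-1}=\frac{6\f+3}{3\f+2}=\frac3\f.
\]
For a vertex $x$ put
\begin{equation}\label{e:vertex}
r(x)=\Biggl(\sum_{v\in\Gamma(x)}\frac1{r(x,v)}\Biggr)^{-1}=
\begin{cases}
3/(4\f)&\text{if $d_x=4$,}\\
(2+\f)/(4\f)&\text{if $d_x=3$.}
\end{cases}
\end{equation}

\begin{lemma}\label{l:local}
Every vertex $x$ of $H$ satisfies $R_{x\rho}(F)\le(1+3k2^{-k})\,r(x)$.
\end{lemma}

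\begin{proof}
The vertices within distance $4k$ of $x$ in $H$ induce a tree, which we
hang from $x$. Let $v$ be a vertex at depth $k+1$. If $v\notin V_0$, we
can walk from $v$ to $V_0$ in fewer than $3k$ steps, either always
increasing the layer index or always decreasing it. The first steps of
these two paths go to different layers, so one of them does not go to
the parent of $v$. That path descends in the tree at every step. Call it
$P_v$, taking $P_v$ to be trivial if $v\in V_0$. The paths $P_v$ lie in
different subtrees and so are disjoint.

Keep the tree down to depth $k+1$, the paths $P_v$, and the edge from
the end of each $P_v$ to $\rho$. Delete the rest of $F$; this cannot
decrease $R_{x\rho}$.

For $0\le j\le k$, and $v$ at depth $k+1-j$ with parent $u$, let $Q(v)$
be the resistance from $u$ to $\rho$ in the branch made of $uv$ and
everything remaining below it. We claim that
\begin{equation}\label{e:claim}
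Q(v)\le(1+3k2^{-j})\,r(u,v).
\end{equation}
For $j=0$ the branch is a path with at most $3k+1$ edges, and
$r(u,v)\ge1$. Now suppose that $Q(w)\le(1+\delta)r(v,w)$ for each child
$w$ of $v$. The series and parallel laws and~\eqref{e:rec} give
\[
Q(v)=1+\Bigl(\sum_w\frac1{Q(w)}\Bigr)^{-1}
\le1+(1+\delta)\bigl(r(u,v)-1\bigr)
\le\Bigl(1+\frac\delta2\Bigr)r(u,v),
\]
where the last step uses $r(u,v)\le2$. So~\eqref{e:claim} follows by
induction. The branches at $x$ have $j=k$, and combining them in
parallel proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Take $k=10^5$ and write $c=0.70921$. The graph $F$ has $N=3kt$ non-root
vertices and $N+D$ edges, where $D=(2k+1)t=2.00001\,kt$.
By~\eqref{e:vertex},
\[
\sum_xr(x)=\frac{7+2\f}{4\f}\,kt=\frac{7\sqrt5-3}8\,kt<1.58156\,kt.
\]
As $3k2^{-k}<10^{-6}$, Lemma~\ref{l:local} gives
\[
\rtot(F)<1.58157\,kt=N-1.41843\,kt<N-cD.
\]
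Thus, compared with $N$ leaves at the root, a copy of $F$ costs $D$ more
edges and saves more than $cD$ in total resistance.

Given $\a$ and $n$, let $q=\lfloor(\a-2)(n-1)/(2D)\rfloor$. Since
$N\le\frac32D$ and $\a-2\le\frac43$, we have $qN\le n-1$. Let $G$
consist of $q$ copies of $F$ sharing only their root, together with
$n-1-qN$ leaves at that root. Then $G$ is simple and has $n$ vertices
and $n-1+qD\le\a(n-1)/2$ edges. Pieces that meet only at the root do not
affect one another's resistances to it, so
\begin{equation}\label{e:rooted}
B(G)\le1-\frac{cqD}{n-1}\le1-\frac c2(\a-2)+\frac D{n-1}.
\end{equation}
Since $A(G)\le2B(G)$, the theorem holds with $C=4D$.\qed

\begin{remark}
Since $c/2>0.3546$, inequality~\eqref{e:rooted} also gives the
asymptotic bound $1-0.3546(\a-2)$ for the rooted problem, as stated
in~\cite[Theorem~12]{JW}, on the whole interval $[2,10/3]$.
\end{remark}

\section{The Rooted and Unrooted Models}\label{s:equivalence}

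The proof below uses the same flow as~\cite{JW}. Writing it with vectors
lets us replace the random choice made there by a greedy one, a familiar
device in Hilbert space approximation (see Jones~\cite{Jones}).

\begin{proof}[Proof of Theorem~\ref{t:root}]
We may assume that $G=(V,E)$ is connected, with $n\ge2$ vertices. Orient
its edges, and let $p_x\in\R^E$ be the electrical current when one unit
enters at $x$ and $1/n$ leaves at every vertex. By linearity,
$\sum_xp_x=0$ and $R_{xy}=\|p_x-p_y\|^2$. Put
$\sigma=\frac1n\sum_x\|p_x\|^2$. For every $z\in\R^E$ we then have
\begin{equation}\label{e:mean}
\frac1n\sum_x\|p_x+z\|^2=\sigma+\|z\|^2.
\end{equation}
Taking $z=-p_y$ and averaging over $y$ shows that $2\sigma\le A(G)$.
Also, \eqref{e:mean} allows us to choose vertices $y_1,\dots,y_s$ in
turn, with repeats allowed, so that
$\|p_{y_1}+\dots+p_{y_i}\|^2\le i\sigma$ for each $i$.

Join $\rho$ to each $y_i$ and let $p=\frac1s\sum_ip_{y_i}$. Then
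$p_x-p$, together with $1/s$ along each new edge, is a unit flow from
$x$ to $\rho$. Thomson's principle and~\eqref{e:mean} give
\[
B(G')\le\sigma+\|p\|^2+\frac1s\le\Bigl(1+\frac1s\Bigr)\sigma+\frac1s.\qedhere
\]
\end{proof}

\section{Open Problems}\label{s:open}

We have not narrowed the gap between the upper and lower bounds. At
average degree $3$, Conjecture~1 of~\cite{JW} predicts that the limiting
minimum of $A(G)$ is at least about $1.286$.

Lemma~\ref{l:girth} is very wasteful, so our constant $C$ is enormous.
It would be interesting to know how soon the triangle, which saves $2/3$
for one extra edge, can be beaten.

\begin{question}
What is the least $N$ for which some connected rooted graph $F$, with
$N$ non-root vertices and $N+D$ edges, has $\rtot(F)<N-\frac23D$?
\end{question}

\section*{Appendix: Facts About Electrical Networks}

The following facts are standard; see~\cite{DS} for the general theory.
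Theorem~\ref{t:main} uses only the first three.

\begin{itemize}
\item \textbf{Series and parallel laws.} Networks of resistances
$R_1,\dots,R_m$ have resistance $\sum_iR_i$ when joined in series, and
$(\sum_i1/R_i)^{-1}$ when joined in parallel.

\item \textbf{Monotonicity.} Deleting edges never decreases an effective
resistance.

\item \textbf{Triangle inequality.} $R_{xz}\le R_{xy}+R_{yz}$ for all
vertices $x,y,z$.

\item \textbf{Linearity.} In a connected network, the electrical
currents in the edges depend linearly on the amounts entering and
leaving at the vertices.

\item \textbf{Thomson's principle.} $R_{xy}$ is the minimum of
$\sum_e\theta(e)^2$ over all unit flows $\theta$ from $x$ to $y$, and
the electrical current attains this minimum.
\end{itemize}

\end{document}
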